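\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[CPCP and boundedly complete sequences]{Banach spaces with CPCP and no boundedly complete basic sequence, and the hereditary Radon--Nikod\'ym hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every infinite-dimensional Banach space with the point of continuity property (PCP) contains a boundedly complete basic sequence, and so an infinite-dimensional subspace with the Radon--Nikod\'ym property. We show that this is false for the convex point of continuity property (CPCP). More generally, consider the list: PCP, CPCP, strong regularity, the complete continuity property, not containing $c_0$. For any two consecutive properties we construct a hereditarily indecomposable space with separable dual which has the weaker one, while all its infinite-dimensional subspaces fail the stronger one.
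\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the point of continuity property (PCP) when the weak and norm topologies of any non-empty closed bounded subset agree at some point of that subset. It has the convex point of continuity property (CPCP) when this is required only of convex subsets. It is strongly regular (SR) when each non-empty closed bounded convex subset has convex combinations of slices of arbitrarily small diameter. It has the complete continuity property (CCP) when all operators from $L_1[0,1]$ into $X$ take weakly null sequences to norm null sequences. These are the classical weakenings of the Radon--Nikod\'ym property (RNP):
\begin{equation}\label{chain}
\text{RNP}\Rightarrow\text{PCP}\Rightarrow\text{CPCP}\Rightarrow\text{SR}\Rightarrow\text{CCP}\Rightarrow\text{no copy of }c_0 .
\end{equation}
All the implications are strict; see \cite{BR}, \cite{GMS1}, \cite{GMS2}, \cite{GGMS} and \cite{Gi}. In this paper Banach spaces are real, and \emph{subspace} means closed infinite-dimensional subspace.

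The first implication can be reversed by passing to a subspace. Indeed, Ghoussoub and Maurey \cite{GM} showed that an infinite-dimensional space with PCP contains a boundedly complete basic sequence, whose span is isomorphic to a separable dual (see also \cite{EW}). Rosenthal \cite{R} found such a sequence inside each semi-normalized basic sequence. L\'opez P\'erez \cite{L} proved that Rosenthal's conclusion also holds in $B_\infty$, the standard example of a space with CPCP and without PCP. This raises the question of how far down the list \eqref{chain} boundedly complete basic sequences must exist, and of which other implications can be reversed on a subspace.

Spaces containing neither $c_0$ nor a boundedly complete basic sequence are known: the predual of the space of Gowers \cite{Go}, and spaces of Argyros, Arvanitakis and Tolias \cite{AAT} and of Argyros and Motakis \cite{AM1}, \cite{AM2}. One of the examples in \cite{AAT} has $X^*$ separable and $X^{**}/X$ isomorphic to a Hilbert space. Then $X^*$ does not contain $\ell_1$, and so $X$ is strongly regular \cite{GGMS}. Thus the composite implication PCP $\Rightarrow$ SR cannot be reversed on a subspace. As far as we know, the question had not been decided for any one of the last four implications in \eqref{chain}.

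Our purpose is to decide it for all four. In corollaries \ref{uno}, \ref{dos}, \ref{tres} and \ref{cuatro} we obtain hereditarily indecomposable spaces $X_1,\dots,X_4$ with shrinking bases such that:
\begin{enumerate}
\item[1)] \emph{$X_1$ has CPCP and contains no boundedly complete basic sequence, so no subspace of $X_1$ has PCP;}
\item[2)] \emph{$X_2$ is strongly regular and no subspace of $X_2$ has CPCP;}
\item[3)] \emph{$X_3$ has CCP and no subspace of $X_3$ is strongly regular;}
\item[4)] \emph{$X_4$ does not contain $c_0$ and no subspace of $X_4$ has CCP.}
\end{enumerate}
Hence the theorem of Ghoussoub and Maurey is the only result of its kind for the list \eqref{chain}.

The four spaces come from one theorem. It places a prescribed set $K$ of scalar sequences in every subspace of a space $X$, and it shows that $X^{**}/X$ contains nothing beyond what $K$ generates. The first fact gives the negative assertions above, and the second gives the positive ones. The norm is saturated under constraints, a method due to Odell and Schlumprecht \cite{OS}. From \cite{AM1} we take the idea of restricting the averages in the norming set by a coded tree, and the route from sequences of $\alpha$-index zero (called flat below) to exact vectors. In particular $X_1$ is a close relative of the space $\mathfrak X_{\mathcal U}$ of \cite{AM1}. The new ingredients are a definition of averages by duality with $K$, the resulting description of the bidual, and the arguments that deduce CPCP, SR and CCP from it. No result of those papers is needed in the proofs.

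Let us fix the notation. Elements of $c_{00}$ are regarded both as vectors and as functionals, and $\{e_p\}$ is the unit vector basis. The range $\ran x$ is the smallest interval containing $\supp x$. We write $x<y$ if $\max\supp x<\min\supp y$, and $N<x$ if $N<\min\supp x$. A block sequence is a sequence $x_1<x_2<\cdots$ of non-zero vectors, and its closed span is a block subspace. It is rational if all its coordinates are rational. A signed sum of it is a finite non-empty sum of distinct terms with coefficients $\pm1$. For an interval $E$, $Ex$ is the restriction of $x$ to $E$, and $P^Nx$ is the restriction to $(N,\infty)$. A space is hereditarily indecomposable if no two of its subspaces form a topological direct sum.

We shall use three standard facts. In a space with a basis, every basic sequence has a block sequence which is an arbitrarily small perturbation of a rational block sequence of the basis \cite[Section 1.a]{LT}. CPCP holds if every non-empty closed bounded convex set has non-empty relatively weakly open subsets of arbitrarily small diameter. In the definition of SR, slices can be replaced by non-empty relatively weakly open subsets. For the last two facts see \cite{GGMS}.

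Let $K\subset[-1,1]^\N$ be absolutely convex and pointwise compact. We call $K$ \emph{thin} if for every $M\in\N$ there is $q\in\N$ with the following property. Each block sequence $\{a_l\}$ in $c_{00}$ with $\|a_l\|_\infty\ge1/2$ has a signed sum $b$ of at most $q$ terms such that
\begin{equation}\label{thin}
\max_{k\in\ran b}|b(k)-a(k)|>\frac1{20}\qquad\text{for all }a\in MK.
\end{equation}

We close the introduction with two elementary lemmas. In the first one, a tree is a set of finite sequences, closed under initial segments and without maximal elements. A branch is a maximal chain. By Ramsey's theorem, every infinite subset of a tree contains an infinite antichain or an infinite subset of a branch.

\begin{lemma}\label{tree}
A subset $S$ of a tree which contains no infinite antichain is covered by finitely many branches.
\end{lemma}

\begin{proof}
Call a node bad if its extensions in $S$ are not covered by finitely many branches. Only finitely many immediate successors of a node have extensions in $S$, so a bad node has a bad immediate successor. If the root were bad, we would get a branch of bad nodes. Elements of $S$ would leave this branch at arbitrarily high levels, and would give an infinite antichain.
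\end{proof}

\begin{lemma}\label{baire}
Let $X$ be separable, let $\delta>0$, and let $U_1,\dots,U_p$ be non-empty relatively $w^*$-open subsets of a $w^*$-compact subset of $X^{**}$. Assume that $\dist(x-y,X)\le\delta$ for all $x,y\in\frac1p\sum U_i$. Then there are non-empty relatively $w^*$-open sets $U_i'\subset U_i$ such that $\frac1p\sum U_i'$ has diameter at most $4\delta$.
\end{lemma}

\begin{proof}
The set $\frac1p\sum U_i$ is covered by countably many closed balls of radius $2\delta$. Their preimages in the Baire space $U_1\times\dots\times U_p$ are closed, so one of them has an interior point.
\end{proof}

\section{Main results}

All our examples are special cases of the next theorem.

\begin{theorem}\label{main}
Let $K$ be a thin set not contained in $c_0$, and let $\Lambda$ be the norm closure of $c_0+\operatorname{span}K$ in $\ell_\infty$. There is a hereditarily indecomposable space $X=X_K$, having $\{e_p\}$ as a normalized bimonotone shrinking basis, such that:
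\begin{enumerate}
\item[i)] Every rational block sequence has a block sequence $\{w_k\}$ with $\|w_k\|\ge1$ and $\|\sum_{k=1}^na(k)w_k\|\le2$ for all $a\in K$ and $n\in\N$.
\item[ii)] $X^{**}/X$ embeds isometrically into a $c_0$-sum of copies of $\Lambda/c_0$.
\end{enumerate}
\end{theorem}

We first define the norm. Put $n_0=1$ and, for $j\ge1$,
$$m_j=2^{j+2}n_{j-1},\qquad n_j=m_j^{\,j+4}.$$
Then, for $i,j\geq 1$,
\begin{equation}\label{par}
m_j\ge8,\qquad n_j>80m_j^2,\qquad\sum_{j\ge1}\frac1{m_j}\le\frac14,\qquad\sum_{j>i}\frac1{m_j}\le\frac1{8n_i}.
\end{equation}

Consider the tree of all finite sequences $u_1<\dots<u_k$, $k\ge0$, of non-zero rational vectors of $c_{00}$. Enumerate it as $t_1=\emptyset,t_2,t_3,\dots$ so that each node comes after its proper initial segments, and identify $t_j$ with the integer $j$. We write $i\prec j$ if $t_i$ is a proper initial segment of $t_j$. The integer $0$ is not a node. Let $\ell(j)$ be one plus the length of $t_j$. Let $b_j$ be the largest integer in the supports of the terms of $t_j$, with $b_1=0$. If $i\prec j$, let $u_{ij}$ be the term of $t_j$ which follows $t_i$.

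Suppose that we are given numbers $\rho(i,u)>0$, for all nodes $i$ and all non-zero rational vectors $u>b_i$. Suppose also that we are given seminorms $|\cdot|_j$, $j\ge0$, on $c_{00}$, with $|\cdot|_0=\|\cdot\|_\infty$. Put
$$w_{ij}=\frac{u_{ij}}{\rho(i,u_{ij})},\qquad V_j=\{h\in c_{00}:|h(x)|\le|x|_j\text{ for all }x\in c_{00}\}.$$
For $\eps>0$, an \emph{$\eps$-average} is a functional which can be written as $\alpha=\sum_{l=1}^s\lambda_lh_l$, $s\ge0$, where:
\begin{enumerate}
\item[a)] $h_1<\dots<h_s$ are non-zero, $h_l\in V_{i_l}$, and no non-zero index $i_l$ is repeated;
\item[b)] $0<\lambda_l\le\eps$ and $\sum\lambda_l\le1$;
\item[c)] for every non-zero $j\in\{i_1,\dots,i_s\}$, every $a\in K$ and every interval $E$,
\begin{equation}\label{trace}
\Big|\sum_{l:\ i_l\prec j}\lambda_l\,a(\ell(i_l))\,h_l(Ew_{i_lj})\Big|\le\eps .
\end{equation}
\end{enumerate}
An $\eps$-average is an $\eps'$-average for $\eps'\ge\eps$, and each $\pm e_p$ is a $1$-average. A \emph{functional of weight} $j\ge1$ is one of the form
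$$f=\frac1{m_j}(\alpha_1+\dots+\alpha_d),\qquad0\le d\le n_j,\qquad b_j<\alpha_1<\dots<\alpha_d,$$
where the $\alpha_r$ are non-zero, $\alpha_1$ is a $1$-average, and $\alpha_{r+1}$ is a $2^{-\max\supp\alpha_r}$-average.

\begin{lemma}\label{norm}
The numbers $\rho(i,u)$ and the seminorms can be chosen so that $\rho(i,u)=|u|_i$ and, for $j\ge1$,
\begin{equation}\label{implicit}
|x|_j=\sup\{f(x):f\text{ has weight }j\}\le\|x\|_1/m_j .
\end{equation}
Moreover, restriction to an interval does not increase $|\cdot|_j$, and it preserves $V_j$, the $\eps$-averages and the functionals of weight $j$.
\end{lemma}

\begin{proof}
Fix first any $\rho$. Start with $|\cdot|_j^0=0$ for $j\ge1$. Let $|x|_j^{n+1}$ be the supremum in \eqref{implicit}, computed from the sets $V_i^n$ associated with $\|\cdot\|_\infty$ and the $|\cdot|_i^n$. By induction, these seminorms increase with $n$, are bounded by $\|\cdot\|_1/m_j$, and have the stated properties with respect to intervals. Here one restricts an average by restricting each $h_l$ and deleting the zero terms. This preserves \eqref{trace}, because that condition is imposed for all $E$.

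Let $|\cdot|_j$ be the limit. It has the same properties with respect to intervals, and it is at most the supremum in \eqref{implicit}. For $n\ge1$, $|\cdot|_j^n$ vanishes on vectors supported in $[1,b_j]$, and $|x|_j^n\ge\|x\|_\infty/m_j$ if $x>b_j$. The convergence is uniform on bounded sets of vectors supported in $(b_j,N]$. Hence, if $h\in V_j$ and $0<\theta<1$, then $\theta h\in V_j^n$ for large $n$. So if $f$ has weight $j$ for the limit seminorms, then $\theta f$ has weight $j$ at some finite stage. This proves \eqref{implicit}.

Next, on vectors supported in $[1,N]$, the seminorms depend only on the values $\rho(i,u)$ with $\max\supp u<N$. This follows by induction on $n$. Indeed, only functionals supported in $[1,N]$ are needed. If a non-zero element of $V_j^n$ is supported there, then $b_j<N$. Finally, all the vectors $u_{i_lj}$ occurring in \eqref{trace} are supported in $[1,b_j]$. We may therefore define $\rho(i,u)=|u|_i>0$ by recursion on $\max\supp u$.
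\end{proof}

Let $X$ be the completion of $c_{00}$ under $\|x\|=\sup_{j\ge0}|x|_j$. Then $\{e_p\}$ is a normalized bimonotone basis, and averages have norm at most one. Non-zero elements of $V_j$, $j\ge1$, satisfy $h>b_j$ and $\|h\|_\infty\le1/m_j$. If $x_1<\dots<x_n$ lie in the unit ball and $\alpha$ is an $\eps$-average, then
\begin{equation}\label{sum}
|\alpha(x_1+\dots+x_n)|\le1+n\eps .
\end{equation}
In fact, if $\ran h_l$ meets $c_l$ of the ranges of the $x_k$, then $\sum_l(c_l-1)^+\le n$, and the left side is at most $\sum\lambda_lc_l$.

For $i\prec j$ we have $|w_{ij}|_i=1$. By the Hahn--Banach theorem, choose $g_{ij}\in V_i$ supported in $\ran w_{ij}$ with $g_{ij}(w_{ij})=1$. We write a branch as $\gamma=(j_k)_{k\ge1}$ with $\ell(j_k)=k$. When $\gamma$ is understood we put
$$w_k=w_{j_kj_{k+1}},\qquad g_k=g_{j_kj_{k+1}},\qquad R_\gamma x=(g_k(x))_k\quad(x\in X^{**}).$$
Note that $w_{j_kj_n}=w_k$ for all $n>k$, and that $\{w_k\}$ and $\{g_k\}$ are biorthogonal block sequences. The next lemma supplies all the averages that we need.

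\begin{lemma}\label{averages}
Let $\alpha_1<\dots<\alpha_s$ be non-zero. Then $\frac1s\sum\alpha_r$ is a $3/s$-average in each of the following cases.
\begin{enumerate}
\item[i)] $\alpha_r\in V_{i_r}$, where the $i_r$ are all zero or are pairwise incomparable nodes.
\item[ii)] For some branch and some $k_1<\dots<k_s$, we have $\alpha_r\in V_{j_{k_r}}$ and $\alpha_r(w_{k_r})=0$.
\item[iii)] For some branch and some finite sets $F_1<\dots<F_s$, we have $\alpha_r=\sum_{k\in F_r}\lambda_kg_k$, where $\sum_{k\in F_r}|\lambda_k|=1$ and $|\sum_{k\in F_r}\lambda_ka(k)|\le1/s$ for all $a\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case iii) we delete zero terms and absorb the signs of the $\lambda_k$ into the $g_k$. Only \eqref{trace} needs to be checked, and in case i) the sum is empty. In the other cases the condition $i_l\prec j$ selects an initial part of the terms. So it can be absorbed by shortening $E$, each term of index $j_k$ being evaluated at $Ew_k$. The contribution of $\alpha_r$ is then zero if $\ran\alpha_r\cap E=\emptyset$, and at most $1/s^2$ in absolute value if $\ran\alpha_r\subset E$. There are at most two other values of $r$, and each contributes at most $1/s$.
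\end{proof}

Functionals as in iii) arise by separation. Let $x\in X^{**}$, let $F$ be finite, and suppose that $\max_{k\in F}|g_k(x)-a(k)|>\eta>0$ for all $a\in MK$. The Hahn--Banach theorem in $\ell_\infty(F)$ gives scalars with $\sum_F|\lambda_k|=1$ and $\sum_F\lambda_kg_k(x)>\eta+M\max_{a\in K}|\sum_F\lambda_ka(k)|$. In particular,
\begin{equation}\label{sep}
\sum_{k\in F}\lambda_kg_k(x)>\eta,\qquad\max_{a\in K}\Big|\sum_{k\in F}\lambda_ka(k)\Big|\le\frac{\|x\|}M .
\end{equation}

Call a block sequence $\{v_l\}$ in the unit ball \emph{flat} if for every $\eta>0$ there are $\eps>0$ and $l_0$ such that $|\alpha(v_l)|\le\eta$ for all $l\ge l_0$ and all $\eps$-averages $\alpha$.

\begin{lemma}\label{flat}
Every block subspace contains a normalized flat sequence.
\end{lemma}

\begin{proof}
Let $\{x_k\}$ be a normalized block sequence which is not flat. There is $\eta>0$ such that, for every $\eps$ and infinitely many $k$, some $\eps$-average supported in $\ran x_k$ exceeds $\eta$ at $x_k$. By \eqref{implicit}, for each $j$, every tail of $\{x_k\}$ has $n_j$ terms whose sum has norm at least $\eta n_j/m_j$.

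We now use the blocking argument of James. Given $N\ge2$, the span of each tail contains vectors $z_1<\dots<z_N$ of the unit ball with $\|\sum z_i\|\ge N/2$. Otherwise, by iteration, every sum of at most $N^p$ terms of that tail has norm at most $(N/2)^p$. Taking $N^{p-1}<n_j\le N^p$, we get $\eta/m_j\le Nn_j^{-1/\log_2N}$, which is false for large $j$.

Let $v_N$ be the normalization of $\sum z_i$, these vectors being chosen successively. By \eqref{sum}, $|\alpha(v_N)|\le2/N+2\eps$ for every $\eps$-average $\alpha$. So $\{v_N\}$ is flat.
\end{proof}

\begin{lemma}\label{flatsum}
Let $s,J\in\N$. Every flat sequence has a subsequence $\{v_l\}$ for which there are integers $J=J_0<J_1<\cdots$ such that:
\begin{enumerate}
\item[i)] $|v_l|_i\le1/4$ whenever $i\ge1$ and $i\notin(J_{l-1},J_l]$;
\item[ii)] every signed sum $y$ of at most $s$ terms satisfies $\|y\|\le3$ and $|y|_i\le4/m_i$ for $1\le i\le J$.
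\end{enumerate}
As a consequence, the basis of $X$ is shrinking.
\end{lemma}

\begin{proof}
We may assume $s\ge4$. Given $J_{l-1}$, choose $v_l$ so far out that every $2^{-\min\supp v_l}$-average is at most $1/(sn_{J_{l-1}})$ in absolute value on $v_l$ and on all later terms of the original sequence. Then choose $J_l$ so that $|v_l|_i\le1/s$ for $i>J_l$.

Let $y$ be as in ii), and let $y_l$ be the part of $y$ formed by the terms of index at least $l$. Let $m_i^{-1}\sum\alpha_r$ have weight $i\le J_{l-1}$. The first $\alpha_r$ with $\max\supp\alpha_r\ge\min\supp v_l$ is at most $\|y\|$ on $y_l$. The earlier ones vanish on $y_l$, and each later one is at most $1/n_{J_{l-1}}$. Thus
$$|y_l|_i\le(\|y\|+1)/m_i\qquad(1\le i\le J_{l-1}).$$
If $J_{l-1}<i\le J_l$, we split $y$ into the terms before $v_l$, the term $\pm v_l$ if present, and $y_{l+1}$. This gives $|y|_i\le2+(\|y\|+1)/8$. The same bound holds for $0\le i\le J$, so $\|y\|\le3$. The displayed inequality now gives ii), with $l=1$, and the remaining part of i), with $y=v_l$.

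If the basis were not shrinking, there would be a norm one functional $x^*$ and a normalized block sequence $\{x_k\}$ with $x^*(x_k)\ge\eta>0$. By \eqref{sum}, successive arithmetic means of more and more of the $x_k$ form a flat sequence. Then ii) gives $s\eta\le3$ for every $s$, which is absurd.
\end{proof}

Thus $X^{**}$ is the space of scalar sequences whose finite restrictions are bounded in $X$. On bounded sets its $w^*$-topology is the pointwise one. The formula $|x|_j=\sup_{h\in V_j}h(x)$ extends $|\cdot|_j$ to a $w^*$-lower semicontinuous seminorm on $X^{**}$. The equality in \eqref{implicit} and the formula $\|x\|=\sup_j|x|_j$ remain true. Put
$$A_N(x)=\sup\{|\alpha(x)|:\alpha>N\text{ is a }2^{-N}\text{-average}\}.$$
Separating the first average of a functional of weight $j\le J$ from the others, we obtain for all $N,J\in\N$ and $x\in X^{**}$
\begin{equation}\label{tail}
\|P^Nx\|\le\max\Big\{|P^Nx|_0,\ \frac{\|P^Nx\|+n_JA_N(x)}8,\ \sup_{j>J}|x|_j\Big\}.
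\end{equation}
We can now describe the bidual. Part iv) below is an analogue of the supershrinking property used in \cite{L}, with the seminorms $|\cdot|_j$ in place of the coordinates.

\begin{proposition}\label{bidual}
Let $x\in X^{**}$. Then:
\begin{enumerate}
\item[i)] $A_N(x)\to0$ and $|P^Nx|_0\to0$.
\item[ii)] $|x|_j\to0$ along every infinite antichain.
\item[iii)] For every branch $\gamma$, we have $|x-g_k(x)w_k|_{j_k}\to0$ and $R_\gamma x\in\Lambda$.
\item[iv)] $\dist(x,X)=\limsup_j|x|_j=\sup_\gamma\dist(R_\gamma x,c_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence $A_N(x)$ decreases. If it stayed above $\eta>0$, then $|x|_j\ge\eta n_j/m_j$ for all $j$, which is impossible. So $A_N(x)\to0$. It follows that, for a fixed $\eta>0$, there cannot be, for all $s$ and $N$, functionals $N<\alpha_1<\dots<\alpha_s$ as in lemma \ref{averages} with $\alpha_r(x)>\eta$ for all $r$. We apply this observation four times.

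First, applied to the functionals $\pm e_p$, it gives $|P^Nx|_0\to0$.

Second, suppose that $h_r(x)>2\eta$, where $h_r\in V_{i_r}$ and $\{i_r\}$ is an infinite antichain. Since $\|h_r\|_\infty\to0$, we can pass to a subsequence and delete initial parts of the $h_r$ so that they become successive and still exceed $\eta$ at $x$. This is excluded, and ii) follows.

Third, suppose that $|x-g_k(x)w_k|_{j_k}>2\eta$ for infinitely many $k$, as witnessed by $h_k\in V_{j_k}$. The functional $\frac12(h_k-h_k(w_k)g_k)$ belongs to $V_{j_k}$, vanishes at $w_k$ and exceeds $\eta$ at $x$. Since $b_{j_k}\to\infty$, infinitely many of these functionals are successive. This is again excluded.

Fourth, suppose that $\dist(R_\gamma x,\Lambda)>\eta$. Given $s$, take $M\ge s\|x\|$. Each $a\in MK$ satisfies $|g_k(x)-a(k)|>\eta$ for infinitely many $k$. By compactness there are finite sets $F$, arbitrarily far out, with $\max_{k\in F}|g_k(x)-a(k)|>\eta$ for all $a\in MK$. Then \eqref{sep} gives functionals as in lemma \ref{averages} iii), which is excluded. This proves iii).

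Let $\tau=\lim_N\|P^Nx\|$. By i) and \eqref{tail}, $\dist(x,X)\le\tau\le\limsup_j|x|_j$. Conversely, $\limsup_j|x|_j\le\dist(x,X)$, because $|y|_j\to0$ for $y\in c_{00}$. Along any branch, $|x|_{j_k}-|g_k(x)|\to0$ by iii). Together with ii) and Ramsey's theorem, this gives the last equality in iv).
\end{proof}

So far we have not used that $K$ is thin. It enters in the following lemma.

\begin{lemma}\label{key}
Let $Y$ be a block subspace, $\eps>0$ and $J,N\in\N$. There are $y\in Y\cap c_{00}$ with $y>N$ and an $\eps$-average $\alpha$ supported in $\ran y$ such that
$$\|y\|\le3,\qquad|y|_i\le4/m_i\quad(1\le i\le J),\qquad\alpha(y)\ge1/20 .$$
\end{lemma}

\begin{proof}
The condition on the support of $\alpha$ can be arranged at the end by restriction. Take an integer $s\ge3/\eps$, and let $q$ correspond to $M=3s$ in the definition of a thin set. Choose in $Y$, beyond $N$, a normalized flat sequence $\{v_l\}$ which satisfies lemma \ref{flatsum} with $sq$ in place of $s$. It suffices to find $\alpha$ and a signed sum $y$ of at most $sq$ terms with $\alpha(y)\ge1/20$.

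By lemma \ref{flatsum} i), there are $i_l\in\{0\}\cup(J_{l-1},J_l]$ and $h_l\in V_{i_l}$, supported in $\ran v_l$, with $h_l(v_l)=1$. After passing to a subsequence, the $i_l$ are all zero, or pairwise incomparable, or distinct nodes of one branch. In the first two cases take $y=\sum_{l\le s}v_l$ and $\alpha=\frac1s\sum_{l\le s}h_l$.

Suppose then that $i_l=j_{k_l}$ lie on a branch $\gamma$. After passing to a further subsequence, there are successive intervals $I_l$ such that $I_l$ contains $\ran v_l$, $\ran g_{k_l}$ and each $\ran g_k$ which meets $\ran v_l$.

If $|g_{k_l}(v_l)|\le1/2$ for infinitely many $l$, we may assume it for all $l$. The functional $h_l'=\frac12(h_l-h_l(w_{k_l})g_{k_l})\in V_{i_l}$ is supported in $I_l$, vanishes at $w_{k_l}$, and satisfies $h_l'(v_l)\ge1/4$. By lemma \ref{averages} ii), we can take $y=\sum_{l\le s}v_l$ and $\alpha=\frac1s\sum_{l\le s}h_l'$.

Otherwise, a tail of $\{R_\gamma v_l\}$ is a block sequence in $c_{00}$ with $\|R_\gamma v_l\|_\infty\ge1/2$. Applying thinness to its tails, we find signed sums $z_1<\dots<z_s$, each of at most $q$ of the $v_l$, such that every $R_\gamma z_r$ satisfies \eqref{thin}. The intervals $F_r=\ran R_\gamma z_r$ are successive and $\|z_r\|\le3$. So \eqref{sep} gives functionals $\alpha_r$ as in lemma \ref{averages} iii) with $\alpha_r(z_r)>1/20$. Also $\alpha_r(z_{r'})=0$ for $r'\ne r$. Take $y=\sum z_r$ and $\alpha=\frac1s\sum\alpha_r$.
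\end{proof}

Say that a non-zero $u\in c_{00}$ is \emph{$j$-exact} if $u>b_j$ and $|u|_i\le|u|_j/m_j$ for $i=0$ and for all $i>j$. A branch is \emph{exact} if $w_k$ is $j_k$-exact for every $k$.

\begin{proposition}\label{exact}
\begin{enumerate}
\item[i)] For every $j\ge1$, the span of every rational block sequence contains a rational $j$-exact vector.
\item[ii)] On an exact branch, $\|\sum_{k=1}^na(k)w_k\|\le2$ for all $a\in K$ and $n\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Use lemma \ref{key} repeatedly to choose vectors $b_j<y_1<\dots<y_{n_j}$, averages $\alpha_r$, and integers $j=J_0<J_1<\dots<J_{n_j}$. At step $r$ we take $J=J_{r-1}$ and $\eps=2^{-\max\supp y_{r-1}}$ (with $\eps=1$ if $r=1$). Then we choose $J_r$ so that $|y_r|_i\le1/n_j$ for $i>J_r$.

Let $u=\sum y_r$. The functional $m_j^{-1}\sum\alpha_r$ shows that $|u|_j\ge n_j/(20m_j)>4m_j$. If $i>j$, then $4/m_i\le1/n_j$, so $|y_r|_i\le1/n_j$ for all $r$ except at most one. Hence $|u|_i\le4$. Also $|u|_0\le3$. Therefore any sufficiently close rational vector, spanned by the same terms of the block sequence, is $j$-exact.

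ii) Let $x=\sum_{k\le n}a(k)w_k$. For $i\ge1$, let $x_i$ be the sum of the terms with $j_k>i$, and put $B=\max_{i\ge1}m_i|x_i|_i$. This is finite, since $x_i=0$ for $i\ge j_n$. By exactness, $|w_k|_i\le1/m_{j_k}$ if $i=0$ or $i>j_k$. Separating the terms with $j_k<i$, $j_k=i$ and $j_k>i$, we get from \eqref{par}
\begin{equation}\label{B}
\|x\|\le\tfrac14+1+\tfrac B8 .
\end{equation}

Fix $i\ge1$ and an $\eps$-average $\alpha=\sum\lambda_lh_l$, with $h_l\in V_{i_l}$. If $i_l=0$, then $|h_l(x_i)|\le1/(8n_i)$. If $i_l\ge1$, the terms of $x_i$ with $j_k<i_l$ contribute at most $1/(8n_i)$ to $|h_l(x_i)|$. Those with $j_k>i_l$ form a restriction of $x_{i_l}$ to an interval, and contribute at most $B/m_{i_l}$.

What remains of $\alpha(x_i)$ is $\sum\lambda_la(k)h_l(w_k)$, taken over the pairs $(l,k)$ with $i<j_k=i_l\le j_n$. Let $j$ be the largest index $i_l$ occurring here. Its term is at most $\eps$ in absolute value. The other terms form the sum in \eqref{trace}, where $E$ is the final interval starting at the support of the first $w_k$ with $j_k>i$. Since the non-zero $i_l$ are distinct, we conclude that
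$$|\alpha(x_i)|\le\frac1{8n_i}+\eps\Big(2+\frac B4\Big).$$
In a functional of weight $i$, the first average is at most $\|x\|$ on $x_i$, and the parameters $\eps$ of the other averages add up to at most $1$. Thus $B\le\|x\|+\frac18+2+\frac B4$. With \eqref{B} this gives $B\le6$ and $\|x\|\le2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The basis is shrinking by lemma \ref{flatsum}. Proposition \ref{exact} i) allows us to build an exact branch step by step. Given $j_k$, we choose a rational $j_k$-exact vector and append it to $t_{j_k}$ to obtain $t_{j_{k+1}}$. At each step the vector can be taken in the span of any prescribed rational block sequence. Since $\|w_k\|\ge|w_k|_{j_k}=1$, assertion i) follows from proposition \ref{exact} ii).

For ii), send $x\in X^{**}$ to the family $(R_\gamma x+c_0)_\gamma$. If $\dist(R_\gamma x,c_0)>\eps$, then $\gamma$ contains infinitely many nodes of $\{j\geq 1:|x|_j>\eps\}$. By proposition \ref{bidual} ii) and lemma \ref{tree}, this happens for only finitely many $\gamma$. Now ii) follows from proposition \ref{bidual} iii) and iv).

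It remains to prove that $X$ is hereditarily indecomposable. Take $a\in K$ and $\eta>0$ with $|a(k)|\ge\eta$ for infinitely many $k$. Apply thinness to the corresponding vectors $\eta^{-1}a(k)e_k$. We obtain successive signed sums which satisfy \eqref{thin} for $M=1,2,\dots$ respectively. Their pointwise sum does not belong to $\Lambda$. Separating the two signs, we find $D\subset\N$ with $\chi_Da\notin\Lambda$.

Let $Y$ and $Z$ be spanned by rational block sequences. Build an exact branch $\gamma$ with $w_k\in Y$ for $k\in D$ and $w_k\in Z$ for $k\notin D$. Split $\sum_{k\le n}a(k)w_k=y_n+z_n$ accordingly. Then $\|y_n+z_n\|\le2$. But $\{y_n\}$ is unbounded, since otherwise its $w^*$-limit $y$ would satisfy $R_\gamma y=\chi_Da\notin\Lambda$. So $Y$ and $Z$ do not form a topological direct sum. By perturbation, neither do any two subspaces of $X$.
\end{proof}

We shall use assertion i) in the following form. Every subspace of $X_K$ contains an isomorphic copy of a block subspace $[w_k]$ for which the map $Sa=\sum a(k)w_k$ satisfies
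\begin{equation}\label{S}
\|Sa\|\ge\|a\|_\infty\quad(a\in c_{00}),\qquad\|Sa\|\le2\quad(a\in K\cap c_{00}).
\end{equation}
Since the basis is shrinking, $S$ is continuous on $K\cap c_{00}$ from the pointwise topology to the weak topology.

Let $K_1$ be the set of constant sequences with values in $[-1,1]$. It is thin with $q=2$, because the signs can be chosen so that $b$ takes a value $\ge1/2$ and a value $\le-1/2$. Here $\Lambda$ is the space of convergent sequences. Put $X_1=X_{K_1}$.

\begin{corollary}\label{uno}
$X_1$ has CPCP and contains no boundedly complete basic sequence. In particular, no subspace of $X_1$ has PCP.
\end{corollary}

\begin{proof}
By theorem \ref{main} i), every rational block sequence has a block sequence with $\|w_k\|\ge1$ and bounded partial sums. Bounded completeness passes to block sequences and is preserved by equivalence. So $X_1$ has no boundedly complete basic sequence, and by \cite{GM} it has no subspace with PCP.

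We prove that every non-empty $w^*$-compact convex set $C\subset X_1^{**}$ has non-empty relatively $w^*$-open subsets of arbitrarily small diameter. Applied to $w^*$-closures of bounded convex subsets of $X_1$, this gives CPCP.

For each branch, $a_\gamma(x)=\lim_kg_k(x)$ is a linear functional on $X_1^{**}$. By proposition \ref{bidual},
$$\lim_k|x|_{j_k}=|a_\gamma(x)|,\qquad\dist(x,X_1)=\sup_\gamma|a_\gamma(x)| .$$
Fix $\eps>0$. For a node $j>1$, write $j^-$ for its immediate predecessor. Let $D$ range over the finite unions of closed intervals with rational endpoints and total length at most $\eps$, and put
$$C_D=\{x\in C:\ g_{j^-j}(x)\in D\text{ whenever }j>1\text{ and }|x|_j>\eps\}.$$
These sets are $w^*$-closed, by the lower semicontinuity of the seminorms.

They also cover $C$. Indeed, given $x$, the nodes with $|x|_j>\eps$ lie on finitely many branches, by proposition \ref{bidual} ii) and lemma \ref{tree}. So the corresponding numbers $g_{j^-j}(x)$ are terms of finitely many convergent sequences, and some $D$ contains all of them.

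By Baire's theorem, some $C_D$ contains a non-empty convex relatively $w^*$-open subset $U$ of $C$. If $x\in U$ and $|a_\gamma(x)|>\eps$, then $g_k(x)\in D$ for large $k$, so $a_\gamma(x)\in D$. Thus $a_\gamma(U)\subset D\cup[-\eps,\eps]$ for every $\gamma$. Since $U$ is convex, $a_\gamma(U)$ is an interval, and so its length is at most $3\eps$. Hence $\dist(x-y,X_1)\le3\eps$ for $x,y\in U$, and lemma \ref{baire} with $p=1$ ends the proof.
\end{proof}

The same argument gives an example among dual spaces.

\begin{corollary}\label{dual}
$X_1^{**}$ has CPCP and none of its subspaces has PCP.
\end{corollary}

\begin{proof}
For CPCP, apply the preceding proof to $w^*$-closures of bounded convex subsets of $X_1^{**}$. Let $Z$ be a subspace of $X_1^{**}$. By theorem \ref{main} ii), $X_1^{**}/X_1$ embeds into some $c_0(\Gamma)$. If the quotient map is an isomorphism on a subspace of $Z$, then $Z$ contains $c_0$. If not, $Z$ contains a normalized basic sequence whose distances to $X_1$ tend to zero, and a subsequence spans a space which embeds into $X_1$. In both cases $Z$ fails PCP.
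\end{proof}

For the second example we use a convex set of Poulsen type, of the kind studied by Argyros, Odell and Rosenthal \cite{AOR}. List the finitely supported rational probability vectors on $\{0,1,2,\dots\}$ as $\pi_1,\pi_2,\dots$, so that each occurs infinitely often and $\pi_n$ is supported in $[0,n-1]$. Define
$$\xi_0=0,\qquad\xi_n=e_n+\sum_{m<n}\pi_n(m)\xi_m .$$
Then $\xi_n$ has values in $[0,1]$ and is supported in $[1,n]$. Let $K_2$ be the pointwise closed absolutely convex hull of the $\xi_n$.

\begin{lemma}\label{poulsen}
Every infinite subset of $\N$ contains a sequence $k_1<k_2<\cdots$ such that
$$\Var(a):=\sum_i|a(k_{i+1})-a(k_i)|\le4\qquad\text{for all }a\in K_2 .$$
The set $K_2$ is thin and is not contained in $c_0$.
\end{lemma}

\begin{proof}
Along a subset of the given set, $\xi_k$ converges pointwise to some $\xi$, and $\xi(k)$ converges to some $\tau$. So we can choose the $k_i$ with $|\xi_{k_l}(k_i)-\tau|\le2^{-i}$ for $i<l$. Since $\xi_{k_l}(k_l)=1$ and $\xi_{k_l}(k_i)=0$ for $i>l$, we get $\Var(\xi_{k_l})\le4$. If $n\ge1$ is not one of the $k_i$, then $\xi_n$ agrees on $\{k_i\}$ with a convex combination of earlier $\xi_m$. By induction $\Var(\xi_n)\le4$ for all $n$, and the bound passes to $K_2$.

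Given $\{a_l\}$ as in the definition of a thin set, choose $k_l$ with $|a_l(k_l)|\ge1/2$. After passing to a subsequence, the above bound holds for $\{k_l\}$. Let $q=8M+2$, and take a signed sum $b$ of the first $q$ terms such that the $b(k_l)$ alternate in sign. A sequence $a$ within $1/20$ of $b$ on $\ran b$ has $\Var(a)\ge(q-1)/2>4M$, so it is not in $MK_2$.

Finally, for each $m$ there is $n>m$ with $\xi_n=\xi_m+e_n$. Hence $K_2$ contains the characteristic function of an infinite set.
\end{proof}

\begin{corollary}\label{dos}
The space $X_2=X_{K_2}$ is strongly regular, and none of its subspaces has CPCP.
\end{corollary}

\begin{proof}
Let $H$ be the convex hull of the $\xi_n$. A non-empty pointwise open subset of $H$ contains a rational convex combination $\xi$ of the $\xi_n$, and then it contains $\xi+e_n$ for infinitely many $n$. By \eqref{S} and the continuity of $S$, all non-empty relatively weakly open subsets of the closure of $S(H)$ have diameter at least $1$. So every subspace fails CPCP.

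We claim that if $h_n\in V_{i_n}$ and $1\le i_1<i_2<\cdots$, then a subsequence of $\{h_n\}$ converges pointwise on $X_2^{**}$. If infinitely many $i_n$ form an antichain, this is proposition \ref{bidual} ii). Otherwise we may assume that $i_n=j_{k_n}$ lie on a branch. Then
$$h_n(x)-g_{k_n}(x)h_n(w_{k_n})\to0\qquad(x\in X_2^{**})$$
by proposition \ref{bidual} iii). By lemma \ref{poulsen}, we may also assume that $h_n(w_{k_n})$ converges and that every element of $K_2$, hence of $\Lambda$, converges along $\{k_n\}$. Since $R_\gamma x\in\Lambda$, the claim follows.

The rest is a variant of the classical argument which relates strong regularity to the absence of $\ell_1$ (see \cite{GGMS}). Suppose that $X_2$ is not strongly regular. Taking a $w^*$-closure, we find $\delta>0$ and a $w^*$-compact metrizable set $C\subset X_2^{**}$ in which every arithmetic mean of non-empty relatively open sets has diameter greater than $4\delta$.

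We construct relatively open sets $U_t$, indexed by finite sequences of signs, starting with $U_\emptyset=C$. Let the $U_t$ with $t\in\{-1,1\}^{n-1}$ be given. Lemma \ref{baire} and proposition \ref{bidual} iv) provide $x_t,y_t\in U_t$, an index $i_n>i_{n-1}$ (where $i_0=0$) and $h_n\in V_{i_n}$ such that
$$2^{1-n}\sum_th_n(x_t-y_t)>\delta .$$
Choose neighbourhoods $U_{t,1}$ of $x_t$ and $U_{t,-1}$ of $y_t$ on which this inequality persists. We also require that their closures lie in $U_t$, and that their diameters are less than $1/n$ in a fixed metric for the $w^*$-topology.

For $\theta\in\{-1,1\}^\N$, let $x_\theta$ be the only point of $\bigcap_nU_{\theta|n}$. The map $\theta\mapsto x_\theta$ is $w^*$-continuous, and $\int\theta_nh_n(x_\theta)\,d\theta\ge\delta/2$ for Haar measure. By the claim and dominated convergence, a subsequence of the functions $h_n(x_\theta)$ converges in $L_1$. Along that subsequence the integrals tend to zero, a contradiction.
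\end{proof}

The last two examples come from signed measures on $\Delta=\{0,1\}^\N$. Denote by $[t]$ the cylinder determined by a finite sequence $t$. Fix $\beta\in\{0,1\}$ and, for $n\ge1$, define $Q_n\mu\in\ell_1(\{0,1\}^{n-1})$ by
$$Q_n\mu(t)=\mu[t1]-\beta\mu[t0].$$
Then $\|Q_n\mu\|_1\le\|\mu\|$. Identify $\N$ with the set of pairs $(n,\varphi)$, where $\varphi:\{0,1\}^{n-1}\to\{-1,1\}$, listed in order of increasing $n$. The pairs with a given $n$ form an interval $I_n$. Put
$$Q\mu(n,\varphi)=\sum_t\varphi(t)Q_n\mu(t),\qquad\text{so that}\qquad\max_{k\in I_n}|Q\mu(k)|=\|Q_n\mu\|_1 .$$
The set $\{Q\mu:\|\mu\|\le1\}$ is absolutely convex and pointwise compact. We call it $K_3$ if $\beta=0$ and $K_4$ if $\beta=1$. The Dirac measure at $(1,1,\dots)$ shows that neither set is contained in $c_0$.

\begin{lemma}\label{measures}
The sets $K_3$ and $K_4$ are thin.
\end{lemma}

\begin{proof}
Given $M$, put $d=64M^2+1$, $p=(96M)^2$ and $q=pd+2$. Write $c=1/20$. From a block sequence as in the definition, select terms $a_0<\dots<a_{pd+1}$ so that no $I_n$ meets the ranges of two of them. Suppose that no signed sum of these $q$ terms satisfies \eqref{thin}.

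For $1\le l\le pd$, choose $r_l$ with $\max_{I_{r_l}}|a_l|\ge1/2$. The $r_l$ are strictly increasing, and the intervals $I_{r_l}$ lie in the range of $\sum_l\pm a_l$. Let $\mu$, with $\|\mu\|\le M$, witness the failure of \eqref{thin} when all signs are positive. Then $\|Q_{r_l}\mu\|_1\ge1/2-c$. Moreover, for any signs $\theta_l$ there is $\mu'$ with $\|\mu'\|\le M$ and
\begin{equation}\label{signs}
\|Q_{r_l}\mu'-\theta_lQ_{r_l}\mu\|_1\le2c\qquad(1\le l\le pd).
\end{equation}

Let $\phi_l:\Delta\to[0,1]$ be equal to $|Q_{r_l}\mu(t)|/|\mu|[t]$ on each cylinder $[t]$ of length $r_l-1$, with $0/0=0$. Divide $\{1,\dots,pd\}$ into $p$ consecutive groups of $d$ elements. By averaging over signs, choose the $\theta_l$ so that $\int(\sum_{l\in G}\theta_l\phi_l)^2\,d|\mu|\le dM$ for every group $G$. Then
\begin{equation}\label{cancel}
\int\Big|\sum_{l\in G}\theta_l\phi_l\Big|\,d|\mu|\le M\sqrt d .
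\end{equation}

Take $\mu'$ as in \eqref{signs}, and put $\nu=|\mu|+|\mu'|$. Let $f_n$ and $f_n'$ be the conditional expectations, for $\nu$, of $d\mu/d\nu$ and $d\mu'/d\nu$ with respect to the first $n$ coordinates. The squared $L_2(\nu)$-norms of all the increments of these two martingales add up to at most $2M$. So there is a group $G$ such that, with $r=r_{\min G}-1$,
$$\|f_{r_l}-f_r\|_{L_1(\nu)}\le\eta,\qquad\|f'_{r_l}-f_r'\|_{L_1(\nu)}\le\eta\qquad(l\in G),$$
where $\eta=2M/\sqrt p=1/48$.

Let $l\in G$. The functions $f_r$ and $f_r'$ are constant on cylinders of length $r_l-1$. Therefore
$$\|Q_{r_l}\mu-f_rQ_{r_l}\nu\|_1\le\eta,\qquad\|Q_{r_l}\mu'-f_r'Q_{r_l}\nu\|_1\le\eta,$$
and \eqref{signs} gives $\|(f_r'-\theta_lf_r)Q_{r_l}\nu\|_1\le2c+2\eta$.

Let $\psi=1$ where $f_rf_r'\ge0$, and $\psi=-1$ elsewhere. Where $\psi\ne\theta_l$ we have $|f_r'-\theta_lf_r|\ge|f_r|$. Hence the sum of $|Q_{r_l}\mu(t)|$ over the cylinders on which $\psi\ne\theta_l$ is at most $2c+3\eta$. It follows that
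$$\int\theta_l\psi\phi_l\,d|\mu|\ge\frac12-c-2(2c+3\eta)=\frac18 .$$
Summing over $G$ and using \eqref{cancel}, we get $d/8\le M\sqrt d$. This contradicts the choice of $d$.
\end{proof}

\begin{lemma}\label{positive}
Let $\Lambda$ correspond to $K_3$. Let $\omega\mapsto a_\omega$ be a coordinatewise measurable map from $[0,1]$ into the unit ball of $\Lambda$. If $\lim_k\int_Aa_\omega(k)\,d\omega=0$ for every measurable set $A$, then $\lim_k\int_0^1|a_\omega(k)|\,d\omega=0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For $M\in\N$, consider the pairs $(a,\mu)$ with $a\in[-1,1]^\N$, $\|\mu\|\le M$ and $|a(k)-Q\mu(k)|\le\eps$ for all $k\ge M$. They form a compact metrizable space for the pointwise and $w^*$-topologies. The first projections of these spaces increase with $M$ and cover the unit ball of $\Lambda$. A continuous surjection between compact metric spaces has a Borel right inverse. So there are $M$, a set $\Omega$ of measure greater than $1-\eps$, and a $w^*$-measurable family $(\mu_\omega)_{\omega\in\Omega}$ such that
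$$\|\mu_\omega\|\le M,\qquad|a_\omega(k)-Q\mu_\omega(k)|\le\eps\qquad(k\ge M).$$

By monotone convergence, choose $r$ with
$$\int_\Omega\sum_{|t|=r}|\mu_\omega[t]|\,d\omega\ge\int_\Omega\|\mu_\omega\|\,d\omega-\eps .$$
Partition $\Omega$ into finitely many sets $\Omega_i$ according to the signs of the numbers $\mu_\omega[t]$, $|t|=r$, and put $\nu_i=\int_{\Omega_i}\mu_\omega\,d\omega$. The quantity $\sum_i\sum_{|t|=n}|\nu_i[t]|$ increases with $n$, and for $n=r$ it equals the left side above. Thus, for $n\ge r$,
$$\sum_{|t|=n}\Big(\int_\Omega|\mu_\omega[t]|\,d\omega-\sum_i|\nu_i[t]|\Big)\le\eps .$$
All the terms are non-negative. Keeping those for which $t$ ends in $1$, and recalling that $\beta=0$, we get
$$\int_\Omega\|Q_n\mu_\omega\|_1\,d\omega\le\sum_i\|Q_n\nu_i\|_1+\eps .$$
By hypothesis, $\limsup_n\|Q_n\nu_i\|_1$ is at most $\eps$ times the measure of $\Omega_i$. So the upper limit of the left side is at most $2\eps$, and $\limsup_k\int_0^1|a_\omega(k)|\,d\omega\le4\eps$.
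\end{proof}

\begin{corollary}\label{tres}
The space $X_3=X_{K_3}$ has CCP, and none of its subspaces is strongly regular.
\end{corollary}

\begin{proof}
Let $\mathcal P$ be the set of probability measures carried by finitely many eventually zero sequences. Then $H=Q(\mathcal P)$ is a convex subset of $K_3\cap c_{00}$. For $\mu\in\mathcal P$, let $\mu^n\in\mathcal P$ be its image under the map which sets the $n$-th coordinate equal to $1$. For large $n$, $Q\mu^n-Q\mu$ is supported in $I_n$ and has the value $1$ at $(n,\mathbf 1)$.

Given finitely many non-empty pointwise open subsets of $H$, pick a point $Q\mu_i$ in each. For large $n$, the points $Q\mu_i^n$ lie in the same sets. So any convex combination of these sets has diameter at least $1$ in the supremum norm. By \eqref{S} and the continuity of $S$, the closure of $S(H)$ shows that $[w_k]$ is not strongly regular. Hence no subspace is.

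Now let $T:L_1[0,1]\to X_3$ have norm at most one. Choose representatives of the functions $T^*e_p\in L_\infty$, and put $\Phi(\omega)=(T^*e_p(\omega))_p$. After a change on a null set, $\Phi$ is a $w^*$-measurable map into the unit ball of $X_3^{**}$, and
$$h(T\phi)=\int\phi(\omega)\,h(\Phi(\omega))\,d\omega\qquad(h\in c_{00},\ \phi\in L_1).$$
Let $\tau_N=\sup\{\|P^NT\phi\|:\|\phi\|_\infty\le1\}$. From \eqref{tail} we get
$$\tau_N\le\max\Big\{\int|P^N\Phi|_0,\ \frac{\tau_N+n_J\int A_N(\Phi)}8,\ \sup_{j>J}\int|\Phi|_j\Big\}.$$
The integrands are measurable by lower semicontinuity. Proposition \ref{bidual} i) and dominated convergence give $\lim_N\tau_N\le\limsup_j\int|\Phi|_j$.

Along an infinite antichain, $\int|\Phi|_j\to0$ by proposition \ref{bidual} ii). Along a branch $\gamma$, the map $a_\omega=R_\gamma\Phi(\omega)$ satisfies the hypotheses of lemma \ref{positive}, because $\int_Aa_\omega(k)\,d\omega=g_k(T\chi_A)\to0$. So $\int|g_k(\Phi)|\to0$, and $\int|\Phi|_{j_k}\to0$ by proposition \ref{bidual} iii). By Ramsey's theorem $\int|\Phi|_j\to0$, and so $\tau_N\to0$.

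Thus $T$ maps the unit ball of $L_\infty$ to a relatively compact set. Weakly null sequences in $L_1$ are uniformly integrable, so $T$ maps them to norm null sequences.
\end{proof}

\begin{corollary}\label{cuatro}
The space $X_4=X_{K_4}$ does not contain $c_0$, and none of its subspaces has CCP.
\end{corollary}

\begin{proof}
Since $X_4$ is hereditarily indecomposable, it does not contain $c_0$. Let $\lambda$ be Haar measure on $\Delta$. If $\phi$ depends on finitely many coordinates, then $Q(\phi\lambda)\in c_{00}$, because $\beta=1$. By \eqref{S}, the formula $T\phi=SQ(\phi\lambda)$ extends to an operator of norm at most $2$ from $L_1(\lambda)$ into $[w_k]$. The Rademacher functions $\phi_n(\omega)=2\omega_n-1$ are weakly null, while $\|T\phi_n\|\ge\|Q_n(\phi_n\lambda)\|_1=1$. As $L_1(\lambda)$ is isometric to $L_1[0,1]$, every subspace of $X_4$ fails CCP.
\end{proof}

\begin{remark}
i) A space with separable dual and PCP has a reflexive subspace inside each of its subspaces \cite{EW}. The space $X_1$ has separable dual and CPCP, and it has no reflexive subspace. It also shows that the abundance of boundedly complete sequences found in $B_\infty$ in \cite{L} is not a consequence of CPCP.

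ii) Some hypothesis like thinness is needed in theorem \ref{main}. For $K=[-1,1]^\N$, assertion i) says that every subspace contains $c_0$.

iii) A strongly regular space with the Krein--Milman property has RNP \cite{S}. Hence no subspace of $X_1$, $X_1^{**}$ or $X_2$ has the Krein--Milman property. Our results do not decide whether every infinite-dimensional space with that property contains a boundedly complete basic sequence.
\end{remark}

\end{document}
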